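\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\dR}{{\mathbb{R}}}
\newcommand{\sG}{{\mathcal{G}}}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Random Balanced Sampling in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random balanced sample from a centered distribution $\mu$ on $\dR^d$ consists of $n$ random points, each with law $\mu$, whose sum is $0$. Such a sample need not exist, and for the uniform distribution on a convex body it may require $n>d$. We show that for log--concave distributions the obstruction is exponentially small in $n$, uniformly in the dimension. Every centered log--concave $\mu$ has a sample of size $n$, made of a bounded number of i.i.d.\ blocks, whose sum has covariance at most $Ce^{-cn}\cov(\mu)$, where $C$ and $c$ are universal. It also has a sample that is exactly balanced with probability at least $1-Cde^{-cn}$. Both bounds are optimal apart from the constants, and the first extends to any number of Lipschitz balancing variables. For a density $e^{-V}$ with $\alpha I\leq\nabla^2V\leq\beta I$ we obtain exact balance with probability one as soon as $n\geq1+\sqrt{\beta/\alpha}$, and this threshold is sharp in every dimension.
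\end{abstract}

\maketitle

\section{Introduction} \label{section:1}

This paper asks how well a random sample from a high--dimensional distribution can be balanced. Bubenik and Holbrook \cite{BH} constructed samples from the uniform distribution on $[-1,1]$ whose sum vanishes, and they looked for ways to reconcile this with independence among the sample points. We replace the interval by an arbitrary convex body, and more generally by any \emph{log--concave} distribution, one with a density $e^{-V}$ where $V:\dR^d\to\dR\cup\{\infty\}$ is convex. We determine the best balance that can be guaranteed for this class. It turns out not to depend on $d$, and to be compatible with a large amount of independence.

\begin{defn}
Let $\mu$ be a distribution on $\dR^d$. A \emph{sample} of size $n$ from $\mu$ is a family of jointly distributed random vectors $X_1,\dots,X_n$, each with law $\mu$. It has \emph{$k$ blocks} if the indices can be divided into at most $k$ sets so that the points within each set are mutually independent. When $\mu$ has mean $0$, the sample is a \emph{random balanced sample} (RBS) if
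\[
   S:=X_1+\dots+X_n=0\quad\text{almost surely}.
\]
\end{defn}

Two examples show what is at stake. The first concerns antithetic variates, which go back to Hammersley and Morton \cite{HM}; see also \cite{CM} and the introduction of \cite{BH}. The second shows what cannot be achieved.

\begin{exmp} \label{exmp:variance}
Suppose that $\int f\,d\mu$ is estimated by $\overline f_n=\frac1n\sum_jf(X_j)$, and write $f=\langle\theta,\cdot\rangle+g$. If the sample has $k$ blocks, the triangle inequality in $L^2$ gives $\var\sum_jg(X_j)\leq kn\var_\mu g$. Hence
\begin{equation}\label{E:variance}
   \var\overline f_n\leq\frac2{n^2}\var\langle\theta,S\rangle+\frac{2k}n\var_\mu g .
\end{equation}
A nearly balanced sample with few blocks therefore suppresses the linear part of $f$, without knowing it, and on the rest of $f$ it loses only a constant factor against i.i.d.\ sampling.
\end{exmp}

\begin{exmp} \label{exmp:obstruction}
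Let $\mu$ be uniform on a centered simplex in $\dR^d$. In a RBS the first barycentric coordinates of the points add up to $n/(d+1)$, while a single one of them can be arbitrarily close to $1$. So $n\geq d+1$.

Next let $\mu$ be the law of $(E_1-1,\dots,E_d-1)$, where the $E_i$ are independent standard exponential variables. Take any sample from $\mu$ and write $X_1$ in this form. The $i$th coordinate of $S$ is at least $E_i-n$. Its variance is therefore at least $E(E_i-n)_+^2=2e^{-n}$, and
\[
   P\{S\neq0\}\geq1-(1-e^{-n})^d .
\]
\end{exmp}

A distribution that has a RBS of size $n$ is now usually called \emph{$n$--completely mixable}. On the line much is known. Uniform distributions were treated by Gaffke and R\"uschendorf \cite{GR}, symmetric unimodal ones by R\"uschendorf and Uckelmann \cite{RU}, monotone densities by Wang and Wang \cite{WW}, and concave densities by Puccetti, Wang and Wang \cite{PWW}. The published results that we know for $d>1$ rely on special structure, such as symmetry \cite{RU}, Gaussian marginals \cite{KS}, or slices of a cube \cite{KL}. Wang's survey \cite{Wang} lists mixability of vectors among the open problems of the subject, and asks in particular whether $n=d+1$ suffices for every convex body. We do not settle that question. Our concern is with sample sizes that may be far smaller than the dimension.

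For such sizes a general bound can be read off from the central limit theorem. Let $\mu$ be log--concave and \emph{isotropic} (mean $0$, covariance $I$). The Kannan--Lov\'asz--Simonovits (KLS) conjecture, proved recently \cite{SZ,BKL,BK}, bounds the Poincar\'e constant of $\mu$. Couple the sums of two i.i.d.\ half--samples with opposite Gaussian vectors. The Wasserstein bound of Courtade, Fathi and Pananjady \cite{CFP} then gives $E|S|^2\leq Cd$, in place of the i.i.d.\ value $nd$. Since their rate is optimal, this route leaves a wide gap above the lower bound $2de^{-n}$ of Example~\ref{exmp:obstruction}.

We close that gap in \S\ref{section:3}. Theorem~\ref{thm:main} provides, for every centered log--concave $\mu$ and every $n$, a sample with a bounded number of blocks and
\[
   \cov(S)\leq Ce^{-cn}\cov(\mu).
\]
Theorem~\ref{thm:exact} provides one with $P\{S\neq0\}\leq Cde^{-cn}$. Thus on the order of $\log d$ points are enough to balance any convex body exactly with high probability, although $d+1$ may be needed to do so with probability one. The construction rests on a criterion for exact balance, proved in \S\ref{section:2}. By itself this criterion gives the sharp threshold $n\geq1+\sqrt\kappa$ for log--concave densities with condition number $\kappa$ (Theorem~\ref{thm:kappa}).

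Throughout, $C$ and $c$ are positive universal constants whose values may change. Inequalities between symmetric matrices refer to the positive semidefinite order. For a symmetric matrix $D$ we write $D[u]=\langle Du,u\rangle$, and $D=D^+-D^-$ is its decomposition into positive and negative parts. We often \emph{glue} two joint laws along a common marginal, by making the remaining variables conditionally independent given the common one.

\section{Exact balance} \label{section:2}

\subsection{Gaussian vectors} \label{subsection:2.1}

Normal random variables can be given a constant sum exactly when their standard deviations are the sides of a polygon \cite{WPY,Wang}. We need a version for vectors whose covariance matrices do not commute. Say that numbers $0<a_i\leq b_i$ $(i=1,\dots,k)$ satisfy the \emph{polygon condition} if
\begin{equation}\label{E:polygon}
   b_i\leq\sum_{j\neq i}a_j\qquad(i=1,\dots,k).
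\end{equation}

\begin{lem} \label{lem:gauss}
Assume \eqref{E:polygon}, and let $C_1,\dots,C_k$ be symmetric $r\times r$ matrices with $a_i^2I\leq C_i\leq b_i^2I$. Then there are jointly Gaussian vectors $\xi_i\sim N(0,C_i)$ with $\sum_i\xi_i=0$.
\end{lem}

\begin{proof}
Consider the positive semidefinite matrices on $(\dR^r)^k$ whose range lies in $\{\sum_iu_i=0\}$. Their $k$--tuples of diagonal blocks form a convex cone, which is closed because the diagonal blocks determine the trace. We must show that $(C_1,\dots,C_k)$ lies in this cone. If it does not, there are symmetric matrices $D_i$ with
\begin{equation}\label{E:separate}
   \sum_i\tr(D_iC_i)<0,\qquad \sum_iD_i[u_i]\geq0\quad\text{whenever }\sum_iu_i=0 .
\end{equation}

Let $H_i$ be the range of $D_i^-$. The form $D_i$ is negative definite on $H_i$, so by \eqref{E:separate} vectors $w_i\in H_i$ can have sum $0$ only if they all vanish. Thus the sum $H=H_1+\dots+H_k$ is direct, though perhaps not orthogonal. Let $w$ be a standard Gaussian vector in $H$, write $w=\sum_iw_i$ with $w_i\in H_i$, and put
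\[
   u_i=sw_i-a_iw,\qquad s=a_1+\dots+a_k .
\]
Then $\sum_iu_i=0$. Since $D_i^+w_i=0$, we have $E\,D_i^+[u_i]=a_i^2E\,D_i^+[w]\leq a_i^2\tr D_i^+$.

Now $u_i=U_iw$ for a linear map $U_i$ that acts on $H_i$ as multiplication by $s-a_i$. Let $v$ be the orthogonal projection of $w$ on $H_i$. The vectors $v$ and $w-v$ are independent and centered, so
\[
   E\,D_i^-[u_i]\geq E\,D_i^-[U_iv]=(s-a_i)^2\tr D_i^-\geq b_i^2\tr D_i^- .
\]
Consequently
\[
   0\leq\sum_iE\,D_i[u_i]\leq\sum_i\left(a_i^2\tr D_i^+-b_i^2\tr D_i^-\right)\leq\sum_i\tr(D_iC_i),
\]
contrary to \eqref{E:separate}.
\end{proof}

\subsection{Martingales} \label{subsection:2.2}

A continuous martingale is made of infinitesimal Gaussian steps, and Lemma~\ref{lem:gauss} can be applied to one step at a time.

\begin{defn}
For $0<a\leq b$, let $\sG(a,b)$ be the set of laws of $M_T$, where $(M_t)_{0\leq t\leq T}$ is a continuous martingale in $\dR^r$, $M_0=0$, and the matrix quadratic variation of $M$ is $\int_0^tK_u\,du$ with $a^2I\leq TK_u\leq b^2I$.
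\end{defn}

\begin{prop} \label{prop:martingale}
Assume \eqref{E:polygon}, and let $\nu_i\in\sG(a_i,b_i)$ for $i=1,\dots,k$. Then there are random vectors with laws $\nu_1,\dots,\nu_k$ whose sum is $0$.
\end{prop}

\begin{proof}
First consider a single law in $\sG(a,b)$. We may rescale time so that $T=1$. Put $\Gamma_t=K_t^{1/2}$, so that $aI\leq\Gamma_t\leq bI$. By L\'evy's theorem $B=\int\Gamma^{-1}dM$ is a Brownian motion, and $M_1=\int_0^1\Gamma\,dB$. Divide $[0,1]$ into $\ell$ equal intervals. On each of them replace $\Gamma_t$ by its average over the preceding interval (by $aI$ on the first), and round this to a finite $1/\ell$--net of $\{aI\leq\Gamma\leq bI\}$. By the It\^o isometry, $M_1$ is the limit in $L^2$, as $\ell\to\infty$, of the resulting sums $\sum_{p=1}^\ell\Gamma^p\Delta^p$. Here the Brownian increment $\Delta^p$ has law $N(0,I/\ell)$ and is independent of the terms before it in the sequence
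\[
   \Gamma^1,\Delta^1,\Gamma^2,\Delta^2,\dots,\Gamma^\ell,\Delta^\ell .
\]

Fix $\ell$. We generate the $k$ sequences belonging to $\nu_1,\dots,\nu_k$ together. At stage $p$, draw each $\Gamma_i^p$ from its conditional law given the earlier terms of its own sequence. Then, with fresh randomness, draw $\xi_1,\dots,\xi_k$ as in Lemma~\ref{lem:gauss} with $C_i=(\Gamma_i^p)^2$, and put $\Delta_i^p=\ell^{-1/2}(\Gamma_i^p)^{-1}\xi_i$. Given everything drawn before, $\Delta_i^p$ has law $N(0,I/\ell)$. So each sequence has the correct law, and $\sum_i\sum_p\Gamma_i^p\Delta_i^p=0$. As $\ell\to\infty$ the joint laws of the $k$ sums are tight, and any limit point is the required coupling.
\end{proof}

\subsection{Well--conditioned densities} \label{subsection:2.3}

We use Caffarelli's contraction theorem \cite{Caf} in the following form (see \cite{CP}). If $e^{-U}$ and $e^{-V}$ are probability densities on $\dR^d$ with $\nabla^2U\leq\beta I$ and $\nabla^2V\geq\alpha I$, where $\alpha>0$, then the optimal transport map from the first to the second is Lipschitz with constant $\sqrt{\beta/\alpha}$.

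\begin{thm} \label{thm:kappa}
Let $0<\alpha_i\leq\beta_i$ for $i=1,\dots,n$, and let $d\geq1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha_i^{-1/2}\leq\sum_{j\neq i}\beta_j^{-1/2}$ for every $i$.
\item[(b)] Whenever $e^{-V_1},\dots,e^{-V_n}$ are centered probability densities on $\dR^d$, with $V_i$ of class $C^2$ and $\alpha_iI\leq\nabla^2V_i\leq\beta_iI$, there are random vectors with these densities whose sum is $0$.
\end{enumerate}
Moreover, all centered densities $e^{-V}$ on $\dR^d$ with $\alpha I\leq\nabla^2V\leq\beta I$ have a RBS of size $n$ if and only if $n\geq1+\sqrt{\beta/\alpha}$.
\end{thm}

\begin{proof}
Put $a_i=\beta_i^{-1/2}$ and $b_i=\alpha_i^{-1/2}$, so that (a) is the polygon condition. Let $\Phi_i$ be the optimal transport map from $N(0,I)$ to $e^{-V_i}$. It is the gradient of a convex function, and its inverse is the optimal map in the other direction. Caffarelli's theorem, applied to both maps, shows that the symmetric matrix $\nabla\Phi_i$ lies between $a_iI$ and $b_iI$ almost everywhere. For a standard Brownian motion $B$, It\^o's formula gives
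\[
   \Phi_i(B_1)=\int_0^1E\big(\nabla\Phi_i(B_1)\mid B_t\big)\,dB_t ,
\]
and the integrand obeys the same bounds. Hence $e^{-V_i}\in\sG(a_i,b_i)$, and (a) implies (b) by Proposition~\ref{prop:martingale}.

For the converse it suffices to treat $d=1$, since we may then take product densities. Choose centered densities $e^{-V_i}$ as in (b), with $V_i''=\alpha_i$ near $+\infty$ and $V_i''=\beta_i$ near $-\infty$. If $\sum_jX_j=0$, then
\[
   P\Big\{X_i>t\sum_{j\neq i}a_j\Big\}\leq\sum_{j\neq i}P\{X_j<-ta_j\}=e^{-t^2/2+o(t^2)}\qquad(t\to\infty).
\]
The left side is $\exp\big(-\alpha_it^2(\sum_{j\neq i}a_j)^2/2+o(t^2)\big)$, and (a) follows. When the pairs $(\alpha_i,\beta_i)$ coincide the $V_i$ may be taken equal, which gives the last assertion.
\end{proof}

\section{Log--concave densities} \label{section:3}

\subsection{Goals} \label{subsection:3.1}

Our main result is the following.

\begin{thm} \label{thm:main}
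There are universal constants $C,c>0$ such that, for all $d$ and $n$, every centered log--concave distribution $\mu$ on $\dR^d$ has a sample of size $n$ with $C$ blocks and
\[
   \cov(X_1+\dots+X_n)\leq Ce^{-cn}\cov(\mu).
\]
\end{thm}

By \eqref{E:variance}, this one sample satisfies
\[
   \var\overline f_n\leq Ce^{-cn}\var_\mu\langle\theta,\cdot\rangle+\frac Cn\var_\mu\big(f-\langle\theta,\cdot\rangle\big)
\]
for all $f\in L^2(\mu)$ and all $\theta\in\dR^d$. One may prefer to measure the lack of balance by a probability.

\begin{thm} \label{thm:exact}
There are universal constants $C,c>0$ such that, for all $d$ and $n$, every centered log--concave distribution on $\dR^d$ has a sample of size $n$ with $C$ blocks and
\[
   P\{X_1+\dots+X_n\neq0\}\leq Cde^{-cn}.
\]
\end{thm}

Example~\ref{exmp:obstruction} shows that both theorems are optimal apart from the values of $C$ and $c$, even when no independence is required. Both will be derived from a statement about general balancing variables $F(X_j)$. Recall that the \emph{Poincar\'e constant} $C_P(\mu)$ is the least number such that $\var_\mu f\leq C_P(\mu)\int|\nabla f|^2d\mu$ for all Lipschitz $f$.

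\begin{thm} \label{thm:lipschitz}
Let $\mu$ be log--concave on $\dR^d$ with $C_P(\mu)\leq1$. Let $F:\dR^d\to\dR^r$ be $1$--Lipschitz, with $\cov_\mu(F)\geq\sigma^2I$ for some $\sigma>0$. Then for every $n$ there is a sample of size $n$ from $\mu$ with $C\sigma^{-4}$ blocks and
\[
   \cov\Big(\sum_{j=1}^nF(X_j)\Big)\leq64\,n^2e^{-c\sigma^6n}\,I .
\]
\end{thm}

\begin{rem}
Theorem~\ref{thm:lipschitz} does not depend on the KLS theorem. That theorem \cite[Theorem 1.1]{BKL} (see also \cite{SZ,BK}) states that $C_P(\mu)\leq C$ for every isotropic log--concave $\mu$, and we use it only to take $\sigma$ universal when $F$ is the identity. Klartag's earlier bound $C_P(\mu)\leq C\log d$ \cite{Kla} would give $\sigma^2=c/\log d$ for $d\geq2$.
\end{rem}

A general log--concave law lies in no class $\sG(a,b)$, and neither does a sum of independent copies of it. We shall split each $F(X_j)$ into an early part and a late part. Up to exponentially small errors, a sum of independent early parts is a sum of two Gaussian vectors, and a sum of independent late parts lies in a class $\sG(a,b)$ conditionally on the early parts. The late parts in each half of the sample can then cancel the early parts in the other half. This crosswise arrangement is modeled on the cyclic redistribution of \cite{BH}.

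Until the end of \S\ref{subsection:3.3} we fix a positive definite $r\times r$ matrix $W$ with $\tr W=1$, and we measure random vectors in $\dR^r$ by
\[
   \|\xi\|_W=\big(E\,W[\xi]\big)^{1/2}.
\]
The estimates will be uniform in $W$. This is what keeps the dimension out of the final bound.

\subsection{Matrix inequalities} \label{subsection:3.2}

For a symmetric matrix $Z$ put
\[
   \Theta(Z)=W^{-1/2}\big(W^{1/2}ZW^{1/2}\big)^+W^{-1/2}.
\]
The map $\Theta$ is continuous and positively homogeneous. It satisfies $\Theta(Z)\geq0$ and $\Theta(Z)\geq Z$, and it vanishes when $Z\leq0$. The next lemma is a weighted form of the matrix Chernoff bound. As in Tropp's proof of that bound \cite{Tropp}, the main tool is Lieb's theorem \cite{Lieb} that $R\mapsto\tr\exp(H+\log R)$ is concave on positive definite matrices for each symmetric $H$.

\begin{lem} \label{lem:chernoff}
Let $R_1,\dots,R_p$ be independent random positive definite matrices such that $\log R_j$ is bounded and $E\,R_j\leq e^\gamma I$. If $Z$ is a random symmetric matrix with $Z\leq\sum_j\log R_j-sI$, then
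\[
   E\tr\big(W\Theta(Z)\big)\leq e^{p\gamma-s}.
\]
Here $\gamma$ and $s$ are arbitrary real numbers.
\end{lem}

\begin{proof}
Let $\Pi$ be the orthogonal projection on the range of $(W^{1/2}ZW^{1/2})^+$, and put $D=W^{1/2}\Pi W^{1/2}$. Then $0\leq D\leq W$ and $\tr(W\Theta(Z))=\tr(DZ)$. Klein's inequality $\tr D(\log D-H)\geq\tr(D-e^H)$, with $H=\log W+Z$, gives
\[
   \tr(DZ)\leq\tr D(\log D-\log W)+\tr e^{\log W+Z}\leq\tr e^{\log W+Z},
\]
because the logarithm is operator monotone. (If $D$ is singular, apply this to $(1-\epsilon)D+\epsilon W$ and let $\epsilon\to0$.) Now use the monotonicity of $\tr\exp$, and apply Lieb's theorem and Jensen's inequality to each $R_j$ in turn:
\[
   E\tr e^{\log W+Z}\leq e^{-s}\tr\exp\Big(\log W+\sum_j\log E\,R_j\Big)\leq e^{p\gamma-s}. \qedhere
\]
\end{proof}

The matrix exponential is not operator monotone, which makes exponential moments of sums hard to bound. The following substitute is enough for Lemma~\ref{lem:chernoff}.

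\begin{lem} \label{lem:log}
If $0\leq A_l\leq2I$ for $l=0,\dots,n-1$, then
\[
   \sum_lA_l\leq3\log\Big(I+\sum_le^{l+1}A_l\Big).
\]
\end{lem}

\begin{proof}
Put $A=\sum_le^{l+1}A_l$. Then $\log(I+A)=\int_0^\infty A(e^yI+A)^{-1}dy$. The function $x\mapsto x/(e^y+x)$ is operator monotone on $[0,\infty)$, and $A\geq e^yA_l$ for $l\leq y\leq l+1$. On that interval the integrand is therefore at least $A_l(I+A_l)^{-1}\geq A_l/3$.
\end{proof}

\subsection{Early and late parts} \label{subsection:3.3}

Let $\mu$ and $F$ be as in Theorem~\ref{thm:lipschitz}, with $\int F\,d\mu=0$. The Poincar\'e inequality forces $\sigma\leq1$. For now we also assume that $F$ is smooth, and that $\mu$ has density $e^{-V}$ with $V$ smooth and $\nabla^2V$ bounded.

We use the Langevin diffusion
\[
   dZ_t=-\nabla V(Z_t)\,dt+\sqrt2\,dB_t
\]
and its semigroup $P_t$, which is symmetric in $L^2(\mu)$; see \cite{BGL} for background. Since $V$ is convex, the distance between two solutions driven by the same $B$ does not increase. So $P_uF$ is $1$--Lipschitz. For fixed $T$ the process $P_{T-t}F(Z_t)$ is a martingale whose quadratic variation has density $q_{T-t}(Z_t)$, where
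\[
   q_u=2(\nabla P_uF)(\nabla P_uF)^{\top}
\]
is an $r\times r$ matrix. We claim that
\begin{equation}\label{E:q}
   0\leq q_u\leq2I,\qquad\int q_u\,d\mu\leq2e^{-2u}I,\qquad\cov_\mu(P_uF)\leq e^{-2u}I,
\end{equation}
and that, with $\delta=\sigma^2$,
\begin{equation}\label{E:qlower}
   \int q_u\,d\mu\geq\frac{\sigma^2}4I\qquad(0\leq u\leq\delta).
\end{equation}
Indeed, let $\theta$ be a unit vector, and let $\tau$ be the spectral measure of $f=\langle\theta,F\rangle$ for minus the generator. It is carried by $[1,\infty)$ because $C_P(\mu)\leq1$. Its mass is $v=\var_\mu f\in[\sigma^2,1]$, and $\int\lambda\,d\tau=\int|\nabla f|^2d\mu\leq1$. Also
\[
   \var_\mu P_uf=\int e^{-2\lambda u}d\tau(\lambda),\qquad\int q_u[\theta]\,d\mu=2\int\lambda e^{-2\lambda u}d\tau(\lambda).
\]
This gives \eqref{E:q}. Using $\lambda\geq1$ and Jensen's inequality, the last expression is at least $2ve^{-2u/v}$. For $u\leq\delta$ this is at least $2e^{-2}\sigma^2$, which gives \eqref{E:qlower}.

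We shall obtain each sample point $X_j$ by drawing $Y_j$ from $\mu$ and running the diffusion from $Y_j$ for time $\delta$. The \emph{early part} of $F(X_j)$ is $P_\delta F(Y_j)$, and the \emph{late part} is $F(X_j)-P_\delta F(Y_j)$.

\begin{prop} \label{prop:early}
Let $Y_1,\dots,Y_p$ be independent with law $\mu$, where $p\leq n$. On an extension of the probability space there are $G_1$ and $G_2$, each with law $N(0,\frac{11n}4I)$, such that
\[
   \Big\|\sum_{j=1}^pP_\delta F(Y_j)-G_1-G_2\Big\|_W\leq3ne^{-n/2}.
\]
\end{prop}

\begin{rem}
It is known that a martingale with bounded quadratic variation ends at the average of two Gaussian vectors. This device appears in \cite{Eldan,Song}, and Hua, Song and Tudose \cite{HST} apply it conditionally in their solution of Talagrand's convexity problem. Concentration of the quadratic variation of a sum of independent martingales is the basis of the central limit theorems of \cite{EMZ}. In our situation the quadratic variation may exceed the desired bound in some directions, since $r$ can be much larger than $e^n$. We pay for the excess with the matrices $\Theta(Z)$.
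\end{rem}

\begin{proof}
We may suppose that $Y_j=Z_n^j$, where $Z^1,\dots,Z^p$ are independent stationary Langevin diffusions on $[0,n]$. Put
\[
   M_t=\sum_j\big(P_{\delta+n-t}F(Z_t^j)-P_{\delta+n}F(Z_0^j)\big),
\]
and let $Q_t$ be the matrix quadratic variation of $M$. By \eqref{E:q},
\begin{equation}\label{E:past}
   \Big\|\sum_jP_\delta F(Y_j)-M_n\Big\|_W\leq\sqrt n\,e^{-n}.
\end{equation}

For $l=0,\dots,n-1$ let $A_l^j=\int_l^{l+1}q_{\delta+u}(Z^j_{n-u})\,du$. Then $0\leq A_l^j\leq2I$ and $E\,A_l^j\leq e^{-2l}I$. The matrices $R_j=I+\sum_le^{l+1}A_l^j$ are independent, and
\[
   E\,R_j\leq\Big(1+\frac e{1-e^{-1}}\Big)I\leq e^2I .
\]
Lemma~\ref{lem:log} gives $Q_t\leq\sum_j\sum_lA_l^j\leq3\sum_j\log R_j$ for all $t$. Put $\Theta_l=\Theta(Q_l-9nI)$, so that $\Theta_0=0$. Lemma~\ref{lem:chernoff}, with $Z=Q_l/3-3nI$, yields
\begin{equation}\label{E:excess}
   E\tr(W\Theta_l)\leq3e^{2p-3n}\leq3e^{-n}.
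\end{equation}

For $l\leq t\leq l+1$ we have $Q_t\leq Q_l+2nI\leq11nI+\Theta_l$. Hence
\[
   \Lambda_{l,t}=11nI+\Theta_0+\dots+\Theta_l-Q_t
\]
is positive semidefinite. Let $G$ and $G'$ be standard Gaussian vectors, independent of each other and of the diffusions, and put $U_{l,t}=M_t+\Lambda_{l,t}^{1/2}G$. The characteristic function of $U_{l,t}$ at $\zeta$ is
\[
   E\exp\big(\mathrm i\langle\zeta,M_t\rangle-\tfrac12\Lambda_{l,t}[\zeta]\big).
\]
The integrand is the bounded martingale $\exp(\mathrm i\langle\zeta,M_t\rangle+\frac12Q_t[\zeta])$ times a bounded factor that is known at time $l$. So the law of $U_{l,t}$ is the same for all $t\in[l,l+1]$. Moreover $U_{l+1,l+1}$ has the same law as $U_{l,l+1}+\Theta_{l+1}^{1/2}G'$, and $\|\Theta_{l+1}^{1/2}G'\|_W\leq\sqrt3\,e^{-n/2}$ by \eqref{E:excess}.

Since $U_{0,0}\sim N(0,11nI)$, gluing these steps shows that $U_{n-1,n}$ can be coupled with a $N(0,11nI)$ vector at $\|\cdot\|_W$--distance at most $\sqrt3\,ne^{-n/2}$. The two vectors $M_n\pm\Lambda_{n-1,n}^{1/2}G$ both have the law of $U_{n-1,n}$, and their average is $M_n$. Glue such a Gaussian vector to each of them, and call these $2G_1$ and $2G_2$. Then $\|M_n-G_1-G_2\|_W\leq\sqrt3\,ne^{-n/2}$, and \eqref{E:past} completes the proof.
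\end{proof}

We turn to the late parts. For an integer $m\geq1$ define $a,b>0$ by
\begin{equation}\label{E:ab}
   a^2=\frac{m\sigma^4}{96},\qquad b^2=8m\sigma^2 .
\end{equation}

\begin{prop} \label{prop:late}
Let $p\in\{m,m+1\}$. For $y=(y_1,\dots,y_p)\in(\dR^d)^p$, let $Z^1,\dots,Z^p$ be independent Langevin diffusions started at $y_1,\dots,y_p$, and put
\[
   N=\sum_{j=1}^p\big(F(Z_\delta^j)-P_\delta F(y_j)\big).
\]
There is a random vector $\widetilde N$, whose joint law with the $Z^j_\delta$ depends measurably on $y$, such that the law of $\widetilde N$ is in $\sG(a,b)$ for every $y$ and
\[
   \int E_y\,W[N-\widetilde N]\,d\mu^{\otimes p}(y)\leq2e^{-m\sigma^2/32}.
\]
\end{prop}

\begin{proof}
Put $s_0=m\sigma^2/16$ and $s_1=4m$. The vector $N$ is the value at time $\delta$ of a martingale that starts at $0$ and whose quadratic variation has density
\[
   K_t=\sum_jq_{\delta-t}(Z_t^j)\leq s_1I .
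\]
Let $\Theta_t=\Theta(s_0I-K_t)$, so that $K_t+\Theta_t\geq s_0I$. Suppose for a moment that $y$ is drawn from $\mu^{\otimes p}$. For fixed $t$ the matrices $R_j=\exp(-\frac12q_{\delta-t}(Z_t^j))$ are then independent. Since $e^{-x}\leq1-x/2$ on $[0,1]$, \eqref{E:qlower} gives $E\,R_j\leq e^{-\sigma^2/16}I$. Lemma~\ref{lem:chernoff}, with $Z=\frac12(s_0I-K_t)$, yields
\begin{equation}\label{E:deficit}
   \int E_y\tr(W\Theta_t)\,d\mu^{\otimes p}(y)\leq2e^{-p\sigma^2/16+s_0/2}\leq2e^{-m\sigma^2/32}.
\end{equation}

We make up the deficit by adding independent noise. As $\Theta_t$ may be large, we first replace it by $\widetilde\Theta_t=s_1\Theta_t(s_1I+\Theta_t)^{-1}$, which satisfies $0\leq\widetilde\Theta_t\leq\Theta_t$ and $\widetilde\Theta_t\leq s_1I$. Given $x\in\dR^r$, put $z=s_1(s_1I+\Theta_t)^{-1}x$. Then $\widetilde\Theta_t[x]=\Theta_t[z]+s_1|x-z|^2$, and so
\begin{align*}
   s_0|x|^2&\leq2K_t[z]+2\Theta_t[z]+2s_0|x-z|^2\\
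   &\leq4K_t[x]+2\Theta_t[z]+6s_1|x-z|^2\leq6\big(K_t+\widetilde\Theta_t\big)[x].
\end{align*}
Thus $\frac16s_0I\leq K_t+\widetilde\Theta_t\leq2s_1I$. With an independent Brownian motion $B'$ in $\dR^r$, put
\[
   \widetilde N=N+\int_0^\delta\widetilde\Theta_t^{1/2}\,dB'_t .
\]
Since $\delta s_0/6=a^2$ and $2\delta s_1=b^2$, the law of $\widetilde N$ is in $\sG(a,b)$ for every $y$. The error bound follows from the It\^o isometry, \eqref{E:deficit} and $\delta\leq1$.
\end{proof}

\subsection{Redistribution} \label{subsection:3.4}

The late parts in a block have conditional mean zero given its early parts, so they cannot cancel those. They are, however, free to depend on the early parts of other blocks.

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz}]
We may assume that $\int F\,d\mu=0$, and we begin under the smoothness assumptions of \S\ref{subsection:3.3}. Put
\[
   k=\lceil2112\,\sigma^{-4}\rceil,\qquad\eta=64n^2\exp\Big(-\frac{\sigma^2n}{256k}\Big).
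\]
We shall find a sample with $4k$ blocks and $\cov(\sum_jF(X_j))\leq\eta I$. If $n<4k$, an i.i.d.\ sample will do, since its covariance is at most $nI$. So let $n\geq4k$, and put $m=\lfloor n/4k\rfloor\geq n/8k$. Divide the indices into $4k$ blocks of size $m$ or $m+1$, and collect the blocks into four groups $A_1,A_2,B_1,B_2$ of $k$ blocks each. Let $A=A_1\cup A_2$ and $B=B_1\cup B_2$. Fix $W$ as in \S\ref{subsection:3.1}.

Draw $Y_1,\dots,Y_n$ independently from $\mu$. Apply Proposition~\ref{prop:early} to $A$ and to $B$ separately. We obtain vectors $G_1^A,G_2^A,G_1^B,G_2^B$ with law $N(0,h^2I)$, where $h^2=11n/4$, such that
\begin{equation}\label{E:early}
   \Big\|\sum_{j\in A}P_\delta F(Y_j)-G_1^A-G_2^A\Big\|_W\leq3ne^{-n/2},
\end{equation}
and likewise for $B$. The family $\big((Y_j)_{j\in A},G_1^A,G_2^A\big)$ is independent of the corresponding family for $B$.

Consider the group $A_1$, and fix values $y=(y_j)_{j\in A_1}$. For each block $J\subset A_1$, Proposition~\ref{prop:late} provides a joint law of endpoints $X_j=Z_\delta^j$ $(j\in J)$ and of a vector $\widetilde N_J$ with law in $\sG(a,b)$. Write
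\[
   N_J=\sum_{j\in J}\big(F(X_j)-P_\delta F(y_j)\big).
\]
The law $N(0,h^2I)$ is in $\sG(h,h)$. By \eqref{E:ab} and the choice of $k$,
\[
   h^2\leq22km\leq k^2a^2,\qquad b\leq(k-1)a .
\]
So the pair $(h,h)$ and $k$ copies of $(a,b)$ satisfy the polygon condition. By Proposition~\ref{prop:martingale}, the $\widetilde N_J$ can be coupled with a vector $G\sim N(0,h^2I)$ so that $G+\sum_J\widetilde N_J=0$. The couplings with sum zero form a nonempty compact set, with closed graph as a function of the marginals, so one can be selected measurably in $y$. Glue $(X_j)_{j\in J}$ to $\widetilde N_J$ for each $J$, and let $\pi_y$ be the resulting law of $\big(G,(X_j)_{j\in A_1}\big)$. In this construction
\begin{equation}\label{E:cancel}
   G+\sum_{J\subset A_1}N_J=\sum_{J\subset A_1}(N_J-\widetilde N_J).
\end{equation}

Now take $y=(Y_j)_{j\in A_1}$, and draw $(X_j)_{j\in A_1}$ from the conditional law under $\pi_y$ given $G=G_1^B$. The vector $G_1^B$ has law $N(0,h^2I)$ and is independent of $(Y_j)_{j\in A_1}$. Therefore, given $(Y_j)_{j\in A_1}=y$, the pair $\big(G_1^B,(X_j)_{j\in A_1}\big)$ has law $\pi_y$. This has two consequences. First, within each block the $X_j$ are distributed as the endpoints of independent diffusions started at the $Y_j$, so they are independent with law $\mu$. Second, \eqref{E:cancel} and Proposition~\ref{prop:late} give
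\begin{equation}\label{E:late}
   \Big\|G_1^B+\sum_{j\in A_1}\big(F(X_j)-P_\delta F(Y_j)\big)\Big\|_W\leq\sqrt2\,ke^{-m\sigma^2/64}.
\end{equation}
Treat $A_2$, $B_1$ and $B_2$ in the same way, using $G_2^B$, $G_1^A$ and $G_2^A$ respectively. The two vectors of the type in \eqref{E:early} and the four of the type in \eqref{E:late} add up to $\sum_jF(X_j)$. Hence
\begin{equation}\label{E:weighted}
   \Big\|\sum_{j=1}^nF(X_j)\Big\|_W\leq6ne^{-n/2}+4\sqrt2\,ke^{-m\sigma^2/64}\leq8ne^{-m\sigma^2/64}\leq\sqrt\eta .
\end{equation}

This sample depends on $W$. The joint laws under which each of our $4k$ fixed blocks is an i.i.d.\ sample from $\mu$ form a convex, weakly compact set. On it $\cov(\sum_jF(X_j))$ is an affine function, and it is continuous because the marginals are fixed. Its range $\mathcal K$ is thus compact and convex. Suppose that no $K\in\mathcal K$ satisfies $K\leq\eta I$. Strict separation then gives $W\geq0$ with $\tr W=1$ and $\min_{K\in\mathcal K}\tr(WK)>\eta$. After a small perturbation $W$ is positive definite, and this contradicts \eqref{E:weighted}. The smooth case is proved.

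In general, let $X\sim\mu$ and let $G$ be an independent standard Gaussian vector in $\dR^d$. Let $\mu_\epsilon$ be the law of $(X+\epsilon G)/\sqrt{1+\epsilon^2}$, and put $F_\epsilon(x)=E\,F(x+\epsilon G)$. Then $\mu_\epsilon$ is log--concave, its potential is smooth with bounded Hessian, and $C_P(\mu_\epsilon)\leq1$, since Poincar\'e constants are subadditive under convolution. The map $F_\epsilon$ is smooth and $1$--Lipschitz, and it tends uniformly to $F$ as $\epsilon\to0$. Its mean and covariance under $\mu_\epsilon$ tend to those of $F$ under $\mu$. For small $\epsilon$ the smooth case therefore applies with $\sigma/\sqrt2$ in place of $\sigma$, and with blocks that do not depend on $\epsilon$. Any weak limit point of the resulting samples is a sample from $\mu$ with the same blocks, and it obeys the same covariance bound by Fatou's lemma. Since $k\leq C\sigma^{-4}$, the theorem follows.
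\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a linear change of variables $\mu$ is isotropic. By the KLS theorem, $C_P(\mu)\leq C_0$ for a universal constant $C_0$. Apply Theorem~\ref{thm:lipschitz} to the image of $\mu$ under $x\mapsto x/\sqrt{C_0}$, with $F$ the identity and $\sigma^2=1/C_0$. The factor $n^2$ is absorbed by decreasing $c$.
\end{proof}

\subsection{Removing the last error} \label{subsection:3.5}

One more crosswise step turns a very small sum into a sum that is usually zero. We write $d_{TV}$ for the total variation distance between the laws of two random vectors.

\begin{lem} \label{lem:shift}
If $X$ is isotropic and log--concave in $\dR^d$, then $d_{TV}(X+v,X)\leq Cd|v|$ for all $v\in\dR^d$.
\end{lem}

\begin{proof}
The density $\rho$ of $X$ satisfies $\rho(y)\geq e^{-Cd}\sup\rho$ for $|y|\leq1/9$ \cite[Theorem 5.14]{LV}. For such $y$ and $0<s\leq1/2$, log--concavity gives $\rho((1-s)x+sy)\geq e^{-Cds}\rho(x)$. So the density of $(1-s)X+sy$ is at most $(1-s)^{-d}e^{Cds}\rho$, and with a larger $C$,
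\[
   d_{TV}\big((1-s)X+sy,X\big)\leq Cds .
\]
We may assume that $0<|v|\leq1/18$. Take $s=9|v|$. The choice $y=0$ compares $X+v$ with $(1-s)X+v$, and the choice $y=v/s$ compares the latter with $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume that the distribution $\mu$ is isotropic and that $n\geq2$. Take two independent samples $(X_j')$ and $(X_j'')$ as in Theorem~\ref{thm:main}, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Their sums $S'$ and $S''$ satisfy $E|S'|+E|S''|\leq C\sqrt d\,e^{-cn}$. Replace $X_1'$ by $X_1'-S''$, and $X_1''$ by $X_1''-S'$. The $n$ points now add up to $0$.

Only two blocks have been altered. Since $S''$ is independent of the first sample, Lemma~\ref{lem:shift} shows that the joint law of the block containing $X_1'-S''$ is within $Cd\,E|S''|$, in total variation, of the law of an i.i.d.\ sample from $\mu$. The same holds for the other block, with $S'$. Use maximal couplings to replace these two blocks by i.i.d.\ samples from $\mu$. The result is a sample from $\mu$ with a bounded number of blocks, and
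\[
   P\{S\neq0\}\leq\min\big(1,\,Cd^{3/2}e^{-cn}\big)\leq\big(Cd^{3/2}e^{-cn}\big)^{2/3}.
\]
After a change of constants this is the stated bound.
\end{proof}

\end{document}
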